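\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\e{\epsilon}
\def\d{{\rm d}}
\def\xb{\bar x}
\def\E{{\cal E}}

\begin{document}

\begin{center}
{\Large\bf All-Loop Integrals for $\gamma^*\to3$ Jets:\\[3mm]
the Crossed Ladder Topologies}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Non-planar massless four-point integrals with one off-shell and three on-shell legs are known at two and three loops. We study the two crossed ladder topologies that extend the non-planar double boxes to an arbitrary number of loops. They obey a recursion, exact in the dimension $d$, whose singularities we control by a second recursion for Euler characteristics. We prove that all integrals of both topologies are multiple polylogarithms, at every loop order and at every order in $\e=(4-d)/2$. If the off-shell leg sits at the planar end of the ladder, two-dimensional harmonic polylogarithms and multiple zeta values suffice. If it sits at the crossed end, the two quadratic letters found at three loops are the only new ones that can ever appear. We also prove all-loop adjacency conditions for these letters.
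\end{abstract}

\section{Introduction}

Predictions for three-jet production in electron--positron annihilation, and for Higgs or vector boson production with a jet, rest on massless four-point integrals with one off-shell leg. With every additional loop one has to find out anew which functions these integrals require. The non-planar topologies are the hardest part of this task.

At two loops, Gehrmann and Remiddi computed the planar~\cite{grp} and non-planar~\cite{grnp} master integrals through the finite part; one non-planar integral had been studied before by Smirnov~\cite{smirnov}. Their results are written in two-dimensional harmonic polylogarithms (2dHPL). In the variables $x=s_{12}/s_{123}$, $y=s_{13}/s_{123}$ and $z=s_{23}/s_{123}$, with $x+y+z=1$, these are iterated integrals in the six letters
\begin{equation}
x,\quad y,\quad z,\quad 1-x,\quad 1-y,\quad 1-z\,.\label{six}
\end{equation}
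Canonical differential equations later extended these results to higher orders in $\e$~\cite{w6}.

At three loops, the planar integrals~\cite{pl3} still have the alphabet (\ref{six}). Henn, Lim and Torres Bobadilla~\cite{hlt} found that one of the two crossed ladders requires two further letters,
\begin{equation}
y-x(1-x),\qquad z-x(1-x)\,.\label{two}
\end{equation}
The remaining three-loop families, which bring in square roots, have now been computed as well~\cite{graded,gmr,all3}. It had been conjectured that two different letters among $1-x$, $1-y$, $1-z$ are never adjacent in an iterated integral~\cite{adj}. This fails for a three-loop tennis court integral~\cite{hlt}. The adjacency conditions of the three-loop crossed ladder were analysed in~\cite{g2}.

Beyond three loops, the results known to us for this kinematics concern planar graphs. Panzer proved that planar ladders are multiple polylogarithms at all loop orders~\cite{panzer}, and the four-loop planar ladder was evaluated recently~\cite{trop}. For the crossed ladders, the step from two to three loops leaves open whether the alphabet keeps growing, and even whether polylogarithms continue to suffice.

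In this paper we settle both questions for the two topologies that continue the seven-propagator integrals of~\cite{grnp} to $L$ loops. They are polylogarithmic for all $L$ and at all orders in $\e$. The first has the alphabet (\ref{six}), and the second needs in addition only the letters (\ref{two}).

Section~\ref{sec:method} describes the method. Its first ingredient is Panzer's recursion for forest functions~\cite{panzer}, which we apply to crossed starting graphs. The second is the relation of Euler characteristics to master integrals~\cite{bbkp} and to singularities~\cite{pld,mh}. The new ingredient is a recursion for these Euler characteristics that closes on a finite set of varieties. In Section~\ref{sec:res} we state and prove the results, and compare them with the two- and three-loop literature. Section~\ref{sec:conc} contains our conclusions.

\section{Solving Recursion Relations for Ladder Integrals}
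\label{sec:method}

We reverse the sign of all scalar products and set $p_{123}^2=1$, where $p_i^2=0$. Then $p_{12}^2=x$, $p_{13}^2=y$ and $p_{23}^2=z$. We write $\xb=1-x$ and work in the region $x,y,z>0$. Both topologies start from a crossed box, with propagators $D_1,\dots,D_4$ given by
\begin{align}
{\rm I}:&\quad l^2,\quad (l+p_1)^2,\quad (k_1-l)^2,\quad (k_1-l+p_2)^2,\nonumber\\
{\rm II}:&\quad l^2,\quad (l-p_3)^2,\quad (k_1-l)^2,\quad (k_1-l+p_{123})^2.
\end{align}
For each $j=1,\dots,L-1$ we attach two rails and a rung,
\begin{equation}
(k_j+p_{12})^2,\qquad k_j^2,\qquad (k_j-k_{j+1})^2,
\end{equation}
with $k_L=p_3$ in topology I and $k_L=-p_1$ in topology II. For $L=2$ these are the integrals (2.3) and (2.5) of~\cite{grnp}. For $L=3$ they are the families B2 and B1 of~\cite{hlt}. We consider
\begin{equation}
I=e^{L\gamma_E\e}\int\frac{\d^dl}{\pi^{d/2}}\prod_{j=1}^{L-1}\frac{\d^dk_j}{\pi^{d/2}}\;
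\frac{{\cal N}}{\prod_{e=1}^{3L+1}D_e^{\nu_e}}\,,\qquad \nu_e=n_e+m_e\e\,.\label{def}
\end{equation}
Here ${\cal N}$ is a polynomial in the scalar products with rational coefficients, and $n_e$, $m_e$ are arbitrary integers, so that all subtopologies are included. As usual, $I$ is defined by analytic continuation in $(\nu,d)$, and is assumed to be finite for generic $\e$.

Numerators can be traded for shifts of the $\nu_e$ and of $d$~\cite{tarasov}. A scalar integral equals $e^{L\gamma_E\e}\,\Gamma(\omega)/\prod_e\Gamma(\nu_e)$ times the projective integral
\begin{equation}
J=\int\Omega\,\prod_e t_e^{\nu_e-1}\;{\cal U}^{\,\omega-d/2}{\cal F}^{-\omega},\qquad \omega=\sum_e\nu_e-L\,\frac d2\,.
\end{equation}
In our region ${\cal U}$ and ${\cal F}$ have positive coefficients. Integration by parts along the facets of their Newton polytope then gives the following reduction~\cite{bfp} (see also~\cite{panzer}). Near any point with integer $\nu_e$ and even $d$, $J$ is a finite sum of absolutely convergent integrals of the same form, with $\nu_e$ and $d/2$ shifted by integers. The coefficients are polynomial in $y,z$ and rational in $\nu,d$, with linear denominators.

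A denominator that vanishes for all $\e$ must cancel in $I$, and dividing a Taylor series by a linear form only recombines its coefficients. It is therefore enough to study the Taylor coefficients in $(\nu,d)$ of convergent integrals $J$, at integer $\nu_e$ and even $d$.

\subsection{Recursion in the Number of Propagators}

Let $q_1,q_2$ be light-like vectors with $q_1+q_2=p_{12}$. We take $q_1=p_1$ in topology I and $q_1=(x/\xb)\,p_3$ in topology II. Consider a partially built ladder with open momentum $k$. After its loop integrations, its Schwinger integrand is $\psi^{-d/2}e^{-E}$, where $\psi$ is its first Symanzik polynomial and
\begin{equation}
E=A\,(k+p_{12})^2+B\,k^2-U\,(k+q_1)^2-V\,(k+q_2)^2.\label{E}
\end{equation}
We abbreviate $M=(A,B,U,V)$, $R=A+B-U-V$ and $\Delta=AB-UV$. Completing the square gives $E=R\,(k+k_0)^2+x\Delta/R$.

For the crossed boxes, $\psi=t_{12}+t_{34}$ with $t_{ij}=t_i+t_j$, and
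\begin{align}
{\rm I}:\quad \psi M&=(t_2t_4,\;t_1t_3,\;-t_2t_3,\;-t_1t_4),\label{seed1}\\
{\rm II}:\quad x\psi M&=\big(t_4(t_1+xt_2+t_3),\;t_3(xt_1+t_2+t_4),\nonumber\\
&\qquad t_3(\xb t_2+t_4),\;t_4(\xb t_1+t_3)\big).\label{seed2}
\end{align}
The second formula follows from $p_3=(\xb/x)q_1$ and from the identity
\[
x=(k+p_{12})^2+k^2-(k+q_1)^2-(k+q_2)^2 .
\]
In both cases $\psi R=t_{12}t_{34}$. Moreover $\Delta=0$ for I, and $x\psi\Delta=t_3t_4t_{12}$ for II.

A rail with Schwinger parameter $t$ adds $t$ to $A$ or to $B$. A rung requires one Gaussian integration, which leaves $k_0$ and $\Delta/R$ unchanged and gives
\begin{equation}
\psi\to\psi\,(R+t),\qquad M\to\frac{tM+\Delta}{t+R}\,.\label{rung}
\end{equation}
Here a scalar added to $M$ is added to each entry.

Let $W(M)\,\d^4M$ be the image of the measure $\psi^{-d/2}\prod_e t_e^{\nu_e-1}\d t_e$. The density $W$ is supported on $R>0$, $\Delta\ge0$. It is homogeneous of degree $\omega-4$, with $\omega$ now referring to the partial ladder. Adding a propagator of index $\nu$ replaces it by
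\begin{align}
\text{rail}:\quad W'(M)&=\int_0^\infty\d t\;t^{\nu-1}\,W(A-t,B,U,V)\quad\text{or the same in }B,\label{recA}\\
\text{rung}:\quad W'(M)&=\Delta^{\omega+\nu-d}\int_0^\infty\d t\;t^{d/2-\nu-1}\big(\Delta^{d/2-\omega}W\big)(M-t).\label{recB}
\end{align}
To derive (\ref{recB}), use the variables $R$, $g=\Delta/R$, $(A-U)/R$ and $(A-V)/R$, for which the Jacobian is $R^2$. A rung changes only $R$. Calling $h$ the ratio of the old to the new $R$, one finds
\[
W'(M)=R^{\nu-d/2}\int_1^\infty\d h\;h^{\nu+3-d}(h-1)^{d/2-\nu-1}\,W\big(g+h(M-g)\big).
\]
The substitution $t=g(h-1)/h$ and homogeneity turn this into (\ref{recB}).

We use the homogeneity to fix $U-V=\pm1$, and take as coordinates
\begin{equation}
X_1=\frac{A-U}{U-V}\,,\qquad X_2=\frac{B-U}{U-V}\,,\qquad X_3=\frac{V}{U-V}\,.
\end{equation}
The two rails and the rung are then convolutions in $X_1$, $X_2$ and $X_3$ respectively, and
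\begin{equation}
\frac{\Delta}{(U-V)^2}=f(X)=(1+X_1)(1+X_2)(1+X_3)-X_1X_2X_3\,.
\end{equation}
Inserting $k=k_L$ in (\ref{E}), the complete integral becomes
\begin{equation}
J=\sum_\pm\int\d^3X\;W\,|\hat E|^{-\omega},\qquad
\hat E=\begin{cases}1-y+X_1+xX_3&{\rm (I)},\\ x\,(X_3+y/\xb)&{\rm (II)}.\end{cases}\label{close}
\end{equation}
All integrands are positive for real $(\nu,d)$. If $J$ converges, then by Tonelli's theorem all intermediate integrals converge almost everywhere.

\subsection{Singularities from Euler Characteristics}

Each quadrature seems to create new singularities, most of which are spurious. We remove them with the following criterion. Its first part is a variant of results in~\cite{mh}. We include a proof because we need real integration domains and non-generic exponents.

Let $Y\subset\mathbb C^m$ be Zariski open, and let ${\cal T}$ be a smooth closed subvariety of $(\mathbb C^*)^k\times Y$, defined over $\mathbb Q$, whose projection $\pi$ to $Y$ is dominant. Let $g_j$ be the coordinates of the torus, $\eta$ a regular top form on ${\cal T}$, and ${\cal C}$ a union of oriented components of ${\cal T}(\mathbb R)$. Suppose that
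\[
F(\xi,s)=\int_{{\cal C}\cap\pi^{-1}(\xi)}\prod_j|g_j|^{s_j}\,\frac{\eta}{\d^m\xi}
\]
converges absolutely at $s=s_0$ for almost all real $\xi$. Denote by $\chi(\xi)$ the Euler characteristic of the complex fibre $\pi^{-1}(\xi)$, and by $[Z]$ the indicator function of a set $Z$.

\medskip\noindent
{\bf (A)} {\it If $\chi$ is constant on a Zariski open set $Y^\circ$, then each Taylor coefficient of $F$ at $s_0$ is analytic on each component of $Y^\circ(\mathbb R)$, and continues along all paths in $Y^\circ$.}

\smallskip\noindent
{\bf (B)} {\it Suppose that $\chi={\rm const}+c_1[Z_1]+c_2[Z_2]$ near a transverse crossing of two hypersurfaces $Z_1,Z_2$. Then the two local monodromies satisfy $(T_1-1)(T_2-1)=0$ on every branch of these Taylor coefficients.}
\medskip

For the proof, embed ${\cal T}$ in a smooth variety that is proper over $Y$ and has a normal crossing boundary. Since ${\cal T}$ is closed, some $g_j$ has a zero or a pole on every boundary divisor. The integrand therefore extends to a distribution that is meromorphic in $s$~\cite{atiyah}, and integration by parts produces no boundary terms. For generic $s$, its push-forward is thus a solution of the regular holonomic ${\cal D}$-module ${\cal M}_s=H^0\pi_+({\cal O}_{\cal T}\,g^s)$.

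Over a dense Zariski open set $Y'$, independent of $s$, the family and its boundary are locally trivial. There the convergence conditions are strict inequalities on $s$, and the push-forward equals $F$. Also, $F$ continues along all paths in $Y'$, holomorphically in $s$ near $s_0$.

Now take the $s_j$ algebraically independent over $\mathbb Q$. The direct image $\pi_+$ is the Koszul complex of the operators $g_j\partial/\partial g_j+s_j$. These commute and are monic in different variables $s_j$, so they form a regular sequence. Hence ${\cal M}_s$ is the only non-zero cohomology, as in~\cite{ls,bbkp}. Direct images with and without compact support have the same local Euler characteristics~\cite{laumon}, so the local index of ${\cal M}_s$ is $\pm\chi(\xi)$. By Kashiwara's index theorem~\cite{ks}, this function determines the characteristic cycle of ${\cal M}_s$.

In case (A) the cycle is a multiple of the zero section over $Y^\circ$. Then ${\cal M}_s$ is a flat connection there, and its distribution solutions are analytic and continue along all paths. In case (B) the cycle does not contain the conormal bundle of $Z_1\cap Z_2$. The multiplicity of that bundle is the dimension of the space of iterated vanishing cycles, through which $(T_1-1)(T_2-1)$ factors~\cite{ggm}.

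It remains to remove the condition on $s$. Statement (A) means three things for each divisor in $Y^\circ\setminus Y'$: no branch has monodromy around it, no branch has negative Laurent coefficients along it, and the functions on its two real sides continue into each other. These conditions and (B) are identities holomorphic in $s$. They hold on a dense set, hence for all $s$ near $s_0$ and for all $s$-derivatives. This completes the proof.

In our applications, ${\cal T}$ is the projective torus of Schwinger parameters with the zeros of $\psi$ and $U-V$ removed. For $J$ itself we remove $E=0$ as well. The base is the $X$-space, one of its coordinate projections, or the kinematic plane. In topology II we always include $x\ne0,1$ among the base coordinates.

\subsection{Recursion for the Euler Characteristics}

Divide $\psi$, $\psi M$ and $Q=\psi\Delta$ by $\psi(U-V)$, keeping the names $\psi$ and $Q$. The Schwinger parameters are then mapped to the variety $\psi Q=f(X)$. By (\ref{rung}), the rails and the rung act on this variety as one-parameter groups:
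\begin{align}
\text{rail }i=1,2:&\quad X_i\to X_i+t\psi,\qquad Q\to Q+t\,\partial_if,\nonumber\\
\text{rung}:&\quad X_3\to X_3+\tau Q,\qquad \psi\to\psi+\tau\,\partial_3f,\qquad \tau=1/t.\label{flows}
\end{align}
For a partial ladder with $n$ propagators, let $N(\psi,X,Q)$ be $(-1)^n$ times the Euler characteristic of the fibre in $(\mathbb C^*)^n$.

A common rescaling of the $t_e$ rescales $\psi$ and $Q$ inversely to each other and fixes $X$. So $N$ is invariant under this rescaling. It vanishes at $\psi=Q=0$, where the fibre carries a free $\mathbb C^*$ action. It is therefore described by two functions on $\mathbb C^3$,
\begin{equation}
\rho(X)=N(1,X,f(X)),\qquad \varphi(X)=N(f(X),X,1),
\end{equation}
which agree outside the surface $\Sigma=\{f=0\}$. Up to a sign, $\rho$ is the function $\chi$ of criterion (A) for the density $W$.

We use integration with respect to the Euler characteristic~\cite{viro}, which is linear and obeys Fubini's theorem. Let $\Pi_i$ denote this integration over $X_i\in\mathbb C$. A new parameter runs over $\mathbb C\setminus\{0\}$, so the new $N$ is the old $N$ minus its integral over the whole group (\ref{flows}).

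For a rail and $\psi\neq0$, this integral is $\Pi_i\rho$. For a rail and $\psi=0$, the orbit is a $Q$-line, over which $N$ integrates to zero, unless $\partial_if=0$. In that case the point is fixed and the new $N$ vanishes. The rung is treated in the same way, with $\psi$ and $Q$ exchanged. With $\ell_i=\Sigma\cap\{\partial_if=0\}$, we obtain
\begin{align}
\text{rail }i:&\quad \rho'=\rho-\Pi_i\rho,&\varphi'&=(1-[\ell_i])\,\varphi-(1-[\Sigma])\,\Pi_i\rho,\nonumber\\
\text{rung}:&\quad \varphi'=\varphi-\Pi_3\varphi,&\rho'&=(1-[\ell_3])\,\rho-(1-[\Sigma])\,\Pi_3\varphi.\label{euler}
\end{align}

It is convenient to use the coordinates
\begin{equation}
a=\frac{X_1}{1+X_1}\,,\qquad b=\frac{X_2}{1+X_2}\,,\qquad c=\frac{X_3}{1+X_3}\,,
\end{equation}
each of which ranges over $\mathbb P^1\setminus\{1\}$. Equations in them always stand for closed sets. Then $\Sigma$ is $abc=1$, and $\ell_1$ consists of the two lines $(b,c)=(0,\infty)$ and $(\infty,0)$. The sets $\ell_2$ and $\ell_3$ follow by permutation.

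Let $\Lambda$ be a finite subset of $\mathbb C\setminus\{0,1\}$ that is stable under $\mu\to1/\mu$. Let $\E_\Lambda$ be the span of the following functions and their images under permutations of $a,b,c$, where $\mu\in\Lambda$ and $o,o'\in\{0,\infty\}$:
\begin{gather}
1,\quad[\Sigma],\quad[a=\mu],\quad[a=o],\quad[bc=\mu],\quad[bc=1],\nonumber\\
[a=\mu,\,bc=1/\mu],\quad[a=\mu,\,b=1/\mu],\quad[a=\mu,\,b=o],\quad[a=o,\,b=o'],\nonumber\\
[(\mu,0,\infty)],\quad[(o,0,\infty)],\quad[(\mu,1/\mu,o)].\label{gens}
\end{gather}

\noindent
{\bf (C)} {\it The space $\E_\Lambda$ is stable under the $\Pi_i$, and under multiplication by $[\Sigma]$ and by the $[\ell_i]$.}
\medskip

Indeed, remembering that $a=1$ is excluded, we have
\begin{gather}
\Pi_1[\Sigma]=1-[bc=1]+[\ell_1],\qquad \Pi_1[ab=\mu]=1-[b=\mu],\qquad\Pi_1[ab=1]=1,\nonumber\\
\Pi_1[b=\mu,\,ac=1/\mu]=[b=\mu]-[b=\mu,\,c=1/\mu],\label{pi}
\end{gather}
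and likewise with $b$ and $c$ exchanged. On every other generator, $\Pi_1$ just deletes the condition on $a$, if there is one. Next,
\begin{align}
[\Sigma][a=\mu]&=[a=\mu,\,bc=1/\mu],\qquad\qquad [\Sigma][bc=1]=[\ell_1],\nonumber\\
[\Sigma][a=0]&=[a=0,\,b=\infty]+[a=0,\,c=\infty]-[(0,\infty,\infty)],\nonumber\\
[\Sigma][bc=\mu]&=[a=1/\mu,\,bc=\mu]+[\ell_1]-[(1/\mu,0,\infty)]-[(1/\mu,\infty,0)],
\end{align}
and similarly for $a=\infty$. Each curve or point in (\ref{gens}) lies in $\Sigma$, misses it, or meets it in a listed point. Finally, each generator contains a given line of $\ell_i$, misses it, or meets it in a listed point. This proves (C).

Each of these identities involves a single $\mu$, and holds for all $\mu\neq0,1,\infty$. Accidental coincidences between elements of $\Lambda$ therefore play no role.

\subsection{Carrying out the Quadratures}
\label{sec:quad}

We call a function polylogarithmic in the letters $l_i$ if it is a finite sum of iterated integrals of the $\d\log l_i$, multiplied by rational functions with poles only on the letters. We use two known facts.

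First, suppose that all letters have degree at most one in some variable. Then a convergent integral over that variable, between zeros of the letters or infinity, is polylogarithmic in the other variables~\cite{brown}. It may involve further letters.

Second, consider a multivalued holomorphic function on the complement of the letters, with moderate growth, whose branches span a finite-dimensional space with unipotent monodromy. Such a function is a rational combination of the entries of a matrix $\Phi$ with the same monodromy, where
\begin{equation}
\d\Phi=\sum_iA_i\,\d\log l_i\;\Phi\label{hain}
\end{equation}
and the $A_i$ are constant and strictly triangular~\cite{hain}. In particular, a letter on which no branch is singular can be dropped.

If two letters cross as in (B), their local monodromies are simultaneously conjugate to the commuting matrices $e^{2\pi iA_1}$ and $e^{2\pi iA_2}$. Then (B) gives $A_1A_2=A_2A_1=0$, which means that the two letters are never adjacent.

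\medskip\noindent
{\bf (D)} {\it Suppose that, at every stage, $\rho$ is constant outside a fixed set of surfaces of degree at most one in each $X_i$, which includes $\Sigma$. Suppose that, at some stage, the Taylor coefficients of $W$ are polylogarithmic in the corresponding letters on each real chamber of their complement. Then the same holds at all later stages.}
\medskip

To see this, expand (\ref{recA}) or (\ref{recB}) under the integral. The kernel only adds powers and logarithms of $t$ and of $f$, so all letters are linear in the integration variable. We split the range of integration at their zeros. By the first fact, the result is polylogarithmic on each chamber of some finer arrangement. By (A), it is a single analytic function across the additional walls, and no branch is singular on them. By the second fact, the additional letters can be dropped. This proves (D).

The same argument applies to the integrations in (\ref{close}). After integrating $W$ over $X_i$, one only has to replace $\rho$ by $\Pi_i\rho$.

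\section{Ladder Integrals}
\label{sec:res}

We now apply the method to the two topologies. For the crossed boxes we use the projective coordinates
\begin{equation}
u=t_2/t_4,\qquad v=t_1/t_3,\qquad \theta=t_{34}/t_{12}.
\end{equation}
In both cases $U\ne V$ means $u\neq v$. For such $u,v\in\mathbb C^*$, the variable $\theta$ is a M\"obius function of $t_3/t_4$ and ranges over $\mathbb P^1\setminus\{1/u,1/v\}$. The polynomial $\psi$ vanishes at $\theta=-1$.

\subsection{Off-Shell Leg at the Planar End}

\noindent
{\bf Result I.} {\it For every $L\ge2$, each coefficient in the $\e$-expansion of an integral (\ref{def}) of topology I is a finite sum of terms
\begin{equation}
r(y,z)\;\zeta\;H(\vec m;y)\,H(\vec n;z),\qquad m_i\in\{0,1,1-z,z\},\quad n_i\in\{0,1\}.
\end{equation}
Here $H$ denotes the 2dHPL and harmonic polylogarithms of~\cite{grp}, $\zeta$ is a multiple zeta value or $1$, and $r\in\mathbb Q(y,z)$ has poles only on the letters (\ref{six}). No two different letters among $1-x$, $1-y$, $1-z$ are adjacent.}
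\medskip

Integrating over $t_{12}/t_{34}$ at fixed $M$ in (\ref{seed1}), we find the starting density
\begin{align}
W={}&\frac{\Gamma(d/2-\nu_{12})\,\Gamma(d/2-\nu_{34})}{\Gamma(d-\nu_{12}-\nu_{34})}\,R^{2-d/2}\,\delta(\Delta)\nonumber\\
&\times(B-V)^{\nu_1-1}(A-U)^{\nu_2-1}(B-U)^{\nu_3-1}(A-V)^{\nu_4-1}
\end{align}
on $A,B>0>U,V$, where $\nu_{ij}=\nu_i+\nu_j$. The first rail removes the $\delta$-function by setting $A=UV/B$. It leaves a product of powers of $\Delta$, $B$, $U$, $V$, $B-U$ and $B-V$.

For the Euler characteristics, (\ref{seed1}) gives $Q=0$ and
\[
(a,b,c)=\big(u\theta,\;1/(v\theta),\;v/u\big).
\]
Over a point of $\Sigma$ with no coordinate equal to $0$ or $\infty$, the fibre is $\theta\in\mathbb C^*\setminus\{-1\}$. The values $\theta=0,\infty$ give fibres $\mathbb C^*$, which contribute nothing. Hence
\begin{equation}
\rho=-[\Sigma\setminus(\ell_1\cup\ell_2\cup\ell_3)],\qquad\varphi=0 .
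\end{equation}
Both functions lie in $\E_\emptyset$, and by (C) and (\ref{euler}) they stay there. By (D), at every stage the Taylor coefficients of $W$ are polylogarithmic in the ten letters $X_i$, $1+X_i$, $\partial_if$ and $f$.

In (\ref{close}) we integrate first over $X_2$, on which $\hat E$ does not depend. By (\ref{pi}), $\Pi_2\rho$ is a combination of the indicator functions of the $(X_1,X_3)$-plane, of the five lines
\[
X_1=0,\quad X_1=-1,\quad X_3=0,\quad X_3=-1,\quad 1+X_1+X_3=0,
\]
and of the four points $\{0,-1\}^2$. Since $\hat E$ is also linear, the last two integrations involve only linear forms, and the result is polylogarithmic.

Its singularities are governed by $\int\Pi_2\rho\,[\hat E\neq0]\,\d\chi$, which we evaluate for $xyz\neq0$. At the four points, $\hat E$ takes the values $1-y$, $z$, $-y$ and $z-1$. On the plane and on the first four lines, $\hat E$ is never constant. On the fifth line it equals $-y-\xb X_3$, which is constant only for $x=1$. Therefore
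\begin{equation}
\chi={\rm const}+c_x[x=1]+c_y[y=1]+c_z[z=1].
\end{equation}
Now (A) gives the alphabet (\ref{six}), and (B) gives the adjacency conditions. Integrating along $z$ at $y=0$ and then along $y$ produces the stated basis of functions.

It remains to identify the constants. We normalize all iterated integrals in the limit where the variables tend to zero one after another. Each quadrature produces iterated integrals on the moduli space of the zeros of the letters in the integration variable. Suppose that, in the limit, these zeros behave as pairwise different monomials with coefficients $\pm1$. The configuration then tends to a zero-dimensional boundary stratum, where the regularized values of all branches lie in the ring generated by multiple zeta values and $i\pi$~\cite{brown}.

In the coordinates $a,b,c$ the ten letters become
\[
a,\;\;b,\;\;c,\;\;1-a,\;\;1-b,\;\;1-c,\;\;1-ab,\;\;1-ac,\;\;1-bc,\;\;1-abc .
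\]
Only $a$, $b$ and $c$ vanish at the origin, so the order of the limits is immaterial. In a convolution in $c$, the finite non-zero singular points are $1$, $1/a$, $1/b$, $1/(ab)$ and $c$, so the condition holds. The other directions and the integration over $X_2$ work in the same way.

For the last two integrations we take $c\ll y\ll z\ll1$. The singular points in $a$ behave as $1$, $1/c$ and $-1/y$. Those in $c$ are $1$, $(1-y)/z$, $y/(1-z)$ and $-y/z$. The condition holds again.

Iterated integrals are linearly independent over the rational functions, so dropping spurious letters does not change the constants. The $\Gamma$-functions, together with $e^{L\gamma_E\e}$, also expand in zeta values. Finally, the integral and the 2dHPL are real for $x,y,z>0$, so odd powers of $i\pi$ drop out. This proves Result I.

\subsection{Off-Shell Leg at the Crossed End}

\noindent
{\bf Result II.} {\it For every $L\ge2$, each coefficient in the $\e$-expansion of an integral (\ref{def}) of topology II is polylogarithmic in the eight letters (\ref{six}) and (\ref{two}). It is thus a finite sum of terms
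\begin{equation}
r(x,y)\;G(\vec w;y)\,H(\vec n;x),\qquad w_i\in\{0,\,1,\,\xb,\,-x,\,x\xb,\,\xb^2\},\quad n_i\in\{0,1\}.
\end{equation}
Here $G$ is the iterated integral with kernels $\d y/(y-w_i)$, and $r\in\mathbb C(x,y)$ has poles only on the letters. No two different letters among $1-y$, $1-z$, $y-x\xb$, $z-x\xb$ are adjacent. For $L=2$ the letters (\ref{two}) are absent.}
\medskip

The map (\ref{seed2}) is birational. With $K=x\Delta-(A-V)(B-U)$, its inverse is
\begin{gather}
t_1=\frac{x\Delta\,\{B-U-x(B-V)\}}{\xb K},\qquad
t_2=\frac{x\Delta\,\{A-V-x(A-U)\}}{\xb K},\nonumber\\
t_3=\frac{x\Delta}{A-V},\qquad t_4=\frac{x\Delta}{B-U}\,.
\end{gather}
Including the Jacobian, the starting density on the region $t_e>0$ is
\begin{equation}
W=\frac{x^2\,\psi^{4-d/2}}{\xb\,t_3t_4\,t_{12}t_{34}}\prod_{e=1}^4t_e^{\nu_e-1}.\label{W2}
\end{equation}
Here $t_{12}=x\Delta R/K$, $t_{34}=x\Delta R/\{(A-V)(B-U)\}$ and $\psi=t_{12}t_{34}/R$. So $W$ is a product of powers of polynomials of degree at most one in each $X_i$.

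To compute $\rho$ and $\varphi$, put $\alpha=1-xa$ and $\beta=1-x/b$. From (\ref{seed2}),
\begin{equation}
\alpha=\xb u\theta,\qquad\beta=\xb v\theta,\qquad c=\frac{1+\xb v}{1+\xb u}\,,
\end{equation}
and $Q$ vanishes at $\theta=\infty$. Define
\[
Z=\{\alpha,\beta\ne0,\infty;\ \alpha\neq\beta\},\qquad S=Z\cap\{c=\beta/\alpha\}.
\]
The closure of $S$ is the surface $K=0$.

For $\theta\in\mathbb C^*$ we have $c=(\theta+\beta)/(\theta+\alpha)$, so this part of the parameter space is mapped bijectively onto $Z\setminus S$. The value $\theta=-1$ corresponds to $Z\cap\Sigma$, and $S$ does not meet $\Sigma$.

The values $\theta=0$ and $\theta=\infty$ are mapped to the lines $(a,b)=(1/x,x)$ and $(\infty,0)$. For $c\ne0,\infty$, the fibre over either line is given by $1+\xb u\notin\{0,1,1/c\}$. For $c=0,\infty$ it has one puncture fewer. Its Euler characteristic is thus $n=-2+[c=0]+[c=\infty]$, and
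\begin{align}
\varphi&=[Z]-[S]+n\,[a=1/x,\,b=x],\nonumber\\
\rho&=\varphi-[Z][\Sigma]+n\,[a=\infty,\,b=0].
\end{align}

We now choose
\begin{equation}
\Lambda=\{x,\;1/x,\;-\xb/x,\;-x/\xb\},
\end{equation}
and write $\equiv$ for equality modulo $\E_\Lambda$. Since
\begin{align*}
[Z]={}&\big(1-[a=1/x]-[a=\infty]\big)\big(1-[b=x]-[b=0]\big)\\
&-[ab=1]+[a=1/x,\,b=x]+[a=\infty,\,b=0],
\end{align*}
we have $\rho\equiv\varphi\equiv-[S]$ at the start.

On $S$ one has $\alpha=\beta/c$, and the excluded value $a=1$ is $\alpha=\xb$. With $C_1=\{\beta=\xb c\}$, this gives
\begin{align}
\Pi_1[S]={}&\big(1-[b=x]-[b=0]\big)\big(1-[c=0]-[c=\infty]\big)\nonumber\\
&-[C_1]+[b=x,\,c=0]+[b=0,\,c=\infty]\;\equiv\;-[C_1].
\end{align}
Also $\Pi_3[S]=[Z]\equiv0$. The involution $(a,b,c)\to(1/b,1/a,1/c)$ preserves $S$, $\Sigma$ and $\E_\Lambda$, and exchanges the two rails. We call its images mirror images. Thus $\Pi_2[S]$ is the mirror image of $\Pi_1[S]$.

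The surface $C_1$ meets $\Sigma$ in one line of $\ell_1$ and in the curve
\begin{equation}
C:\qquad a=\frac{1-\xb c}{xc}\,,\qquad b=\frac{x}{1-\xb c}\,.
\end{equation}
Both $a$ and $b$ are M\"obius functions of $c$ that equal $1$ at $c=1$. Hence $C$ is a straight line in the $X$-space, and projects isomorphically onto each axis. It meets $\ell_1$, $\ell_2$ and $\ell_3$ in the points
\begin{equation}
P_1=(-\xb/x,\,0,\,\infty),\qquad P_2=(\infty,\,x,\,0),\qquad P_3=(0,\,\infty,\,1/\xb).
\end{equation}
Let $C_i$ be the plane through $C$ parallel to the $X_i$-axis; for $i=1$ this is the surface defined above. Since $f$ is linear in $X_i$, the plane $C_i$ meets $\Sigma$ in $C$ and in the line of $\ell_i$ through $P_i$. For $j\ne i$ it follows that
\begin{gather}
\Pi_i[C]=\Pi_i[C_i]=[C_i],\qquad\Pi_j[C_i]=1,\qquad[\Sigma][C_i]\equiv[C]-[P_i],\nonumber\\
[\ell_i][C]=[P_i],\qquad[\ell_i][C_j]\equiv[P_i],\qquad[\ell_i][C_i]\equiv0.\label{rules}
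\end{gather}
These relations hold for all $x\neq0,1$.

The points $P_1$ and $P_2$ belong to the list (\ref{gens}), but $P_3$ does not. If $P_3$ appeared in $\rho$, it could generate further letters. We show that it always cancels, by proving that at every stage
\begin{align}
\rho&\equiv-[S]+\sum_{i=1}^3\kappa_i[C_i]+r\,[C]+\dots,\nonumber\\
\varphi&\equiv-[S]+\sum_{i=1}^3\kappa_i[C_i]+p\,[C]+\dots,\label{ansatz}
\end{align}
with integer coefficients that are independent of $x$ and satisfy
\begin{equation}
\kappa_1+\kappa_2+\kappa_3+r+p=0.\label{inv}
\end{equation}
The dots stand for terms of the same form built from the mirror image of $C$, with their own coefficients.

At the start all coefficients vanish. For rail $i$, (\ref{rules}) gives $\Pi_i\rho\equiv j\,[C_i]+\dots$, with $j=\kappa_i+r+\delta_{i1}$. By (\ref{euler}), the effect is $\kappa_i\to\kappa_i-j$ and $p\to p+j$, up to multiples of $[P_i]\equiv0$. This preserves (\ref{inv}).

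For a rung, $\Pi_3\varphi\equiv j\,[C_3]+\dots$, with $j=\kappa_3+p$. The effect is $\kappa_3\to\kappa_3-j$ and $r\to r+j$, which again preserves (\ref{inv}). In addition $\rho$ acquires the term
\[
-(\kappa_1+\kappa_2+r)\,[P_3]-j\,[P_3],
\]
which vanishes by (\ref{inv}). The mirror terms behave in the same way. This proves (\ref{ansatz}).

All surfaces in (\ref{gens}) and (\ref{ansatz}) have degree at most one in each $X_i$, and they include those of (\ref{W2}). So (D) applies at every loop order. It also applies to the integrations over $X_1$ and $X_2$ in (\ref{close}). By (\ref{pi}) and (\ref{rules}),
\begin{equation}
\Pi_2\Pi_1\rho={\rm const}+\sum_{\mu\in\Lambda\cup\{0,\infty\}}n_\mu\,[c=\mu],
\end{equation}
with integers $n_\mu$ that are independent of $x$. The last integration, over $X_3$, again involves only linear factors, so the result is polylogarithmic.

The zero of $\hat E$ lies at $c=\lambda=-y/z$. For $xyz\xb\ne0$, the Euler characteristic of the complete integral is therefore, up to a sign,
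\begin{equation}
\chi={\rm const}-\sum_{\mu\in\Lambda}n_\mu\,[\lambda=\mu].\label{chi2}
\end{equation}
The four conditions are
\begin{align}
\lambda=x&\iff z=1,&\lambda=-\xb/x&\iff z=x\xb,\nonumber\\
\lambda=1/x&\iff y=1,&\lambda=-x/\xb&\iff y=x\xb.
\end{align}
By (A), this gives the alphabet of Result II. All eight letters are linear in $y$ at fixed $x$, and at $y=0$ only the letters $x$ and $\xb$ remain. This gives the stated basis of functions.

Any two of the four curves cross, at $x=-1$, $1/2$, $2$ or $e^{\pm i\pi/3}$. These crossings are transverse, and no third curve passes through them. The adjacency conditions then follow from (B).

To see where the letters (\ref{two}) first enter, we run (\ref{euler}) modulo the smaller space $\E_{\{x,1/x\}}$, for which (\ref{rules}) still holds. We omit mirror terms and put $\mu=-\xb/x$. At two loops,
\begin{equation}
\rho\equiv\varphi\equiv-[S]-[C_1]-[C_3]+[C]+[a=\mu,\,b=0]-[P_1].
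\end{equation}
None of these terms contributes to $n_\mu$ or $n_{1/\mu}$. The letters (\ref{two}) are thus absent for $L=2$, which completes the proof of Result II.

We close this section by comparing with the literature. For $L=2$, Results I and II reproduce the function space found in~\cite{grnp}. Two more rails in topology II give
\begin{align*}
\varphi\equiv{}&-[S]-2[C_1]-[C_2]-[C_3]+3[C]-3[P_1]-[a=\mu]\\
&+[a=\mu,\,b=0]+[a=\mu,\,c=\infty]+[a=\mu,\,bc=1/\mu],\\
\Pi_3\varphi\equiv{}&\;2[C_3]+[a=\mu]-2[a=\mu,\,b=0]-[a=\mu,\,b=1/\mu].
\end{align*}
Through the term $[\Sigma]\,\Pi_3\varphi$, the three-loop $\rho$ contains $[a=\mu,\,bc=1/\mu]$ with coefficient one. This term and its mirror image give $n_{1/\mu}=n_\mu=-1$. The Euler characteristic (\ref{chi2}) thus jumps by one unit on each of the letters (\ref{two}).

This agrees with the explicit three-loop differential equations of~\cite{hlt}. There the family B2 has the alphabet (\ref{six}), while B1 contains the letters (\ref{two}), each with a matrix of rank one.

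It also follows that the alphabet of Result II cannot be reduced for any $L\ge3$. Contracting two rails merges two rungs into a single propagator, whose index can be made an integer by a choice of the $m_e$. The three-loop integrals of~\cite{hlt} therefore occur, up to $\Gamma$-functions, among the integrals (\ref{def}) for every larger $L$.

\section{Conclusion}
\label{sec:conc}

The two non-planar double boxes with one off-shell leg are the first members of two infinite families of crossed ladders. Until now these families were known through three loops. We have shown that all their integrals, with arbitrary numerators and subtopologies, are multiple polylogarithms at every loop order and every order in $\e$. The recursion (\ref{recA}), (\ref{recB}) computes them with three quadratures per loop, each of which stays within a fixed space of functions.

With the off-shell leg at the planar end, the 2dHPL introduced for the two-loop problem suffice at all orders, the constants are multiple zeta values, and the conjectured adjacency conditions hold. With the off-shell leg at the crossed end, the alphabet grows once, at three loops, and never again. The reason is that the recursion (\ref{euler}) for the Euler characteristics closes on finitely many varieties.

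Several questions remain open. We have not tabulated the expansion coefficients of individual integrals. For topology II we have not identified the constants, and our argument does not cover adjacency conditions that involve $1-x$. Ladders crossed at both ends, and topologies that are not ladders, also lie outside our results. The recursion (\ref{euler}) itself holds for any starting graph whose exponent has the form (\ref{E}), and may help with some of these cases.

\end{document}
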